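\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Cone}{Cone}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\sln{\mathfrak{sl}(n)}
\newcommand\dmf{d_{\mathrm{mf}}}
\newcommand\Ko{K_{\|}}
\newcommand\Kx{K_{\times}}
\newcommand\Hr{\overline H}

\title[Khovanov-Rozansky Homology and Positive Mutation]
{Khovanov-Rozansky Homology and Positive Mutation: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Jaeger's theorem that component-preserving positive
mutation does not change reduced $\sln$ homology for odd $n$, or more generally
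the reduced Khovanov-Rozansky homology of any even polynomial.
\end{abstract}

\maketitle

\section{Introduction}

The Jones and HOMFLY-PT polynomials cannot tell a link from its Conway mutants,
and one would like to know whether their categorifications can.
Wehrli~\cite{wehrli1} found that Khovanov homology can, if the mutation is allowed
to rearrange components. Completing a strategy of Bar-Natan, he proved that with
$\Z_2$ coefficients it is unchanged by component-preserving
mutation~\cite{wehrli2}. Bloom~\cite{bloom} reached this conclusion independently,
and Lambert-Cole~\cite{lc} and Saltz~\cite{saltz} gave further proofs. Using
immersed curves, Kotelskiy, Watson and Zibrowius~\cite{kwz} have now settled the
case of reduced Khovanov homology over any field.

This paper concerns the $\sln$ homology of Khovanov and Rozansky~\cite{kr}. It is
the case $p(x)=x^{n+1}$ of a theory defined for every $p\in\Q[x]$
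(see Gornik~\cite{gornik} and Rasmussen~\cite{ras}). We reprove the following
two results of Jaeger~\cite{jaeger}.

\begin{theorem}\label{main}
Let $p\in\Q[x]$ satisfy $p(-x)=p(x)$, and let $L'$ be obtained from the link $L$ by
a component-preserving positive mutation. Then the Khovanov-Rozansky homologies of
$L$ and $L'$ associated to $p$, reduced at the component of the mutation, are
isomorphic as graded vector spaces. In particular, $L$ and $L'$ have the same
bigraded reduced $\sln$ homology for every odd $n$.
\end{theorem}

\begin{corollary}\label{homfly}
Positive mutation preserves the HOMFLY-PT homology of knots.
\end{corollary}

Jaeger's proof is the only earlier one we know. It brings the inner tangle into
braid form, reduces its complex to sums of two basic matrix factorizations by an
induction over direct sum decompositions, and then uses a divided difference
operator to construct an isomorphism of mapping cones.

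None of these steps is needed. Let $x_a$ and $x_b$ be the variables of the two edges
entering the tangle. Reduced homology is defined by setting $x_a=0$. If we set
$x_a+x_b=0$ instead, the complexes of the two mutants become the same after a change
of variables. The two specializations have the same homology, because $x_a+x_b$
is homotopic to $2x_a$ and both act injectively on the homology of each resolution.
The only substantial result we quote for this is that Khovanov-Rozansky homology
is a link invariant.

The substitution $x\mapsto-x$, the element $x_a+x_b$ and its comparison with $2x_a$
are taken from~\cite{jaeger}; moving a variable along a strand is also central
to~\cite{wehrli2}. What we add is the use of the quotient by $x_a+x_b$, together
with the injectivity argument that justifies it.

Section~\ref{s-def} fixes notation. In Section~\ref{s-mut} we carry out the change
of variables, in Section~\ref{s-res} we prove injectivity, and in
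Section~\ref{s-proof} we deduce Theorem~\ref{main}.

\section{Definitions}\label{s-def}

Let $D=T\cup T'$ be an oriented link diagram, cut by a circle into an inner
$2$-tangle $T$ and an outer $2$-tangle $T'$. Let $\rho$ be one of the three
half-turns of space that preserve the circle and permute the four endpoints
without fixed points. One of them rotates the disc within the plane, and the other
two turn it over. All three preserve the signs of crossings.

\begin{definition}
The mutation $D'=\rho T\cup T'$ is \emph{positive} if the orientations of $\rho T$
and $T'$ fit together. In that case $\rho$ exchanges the two points $a,b$ where
$D$ enters the disc, and also the two points $c,d$ where it leaves. A positive
mutation is \emph{component-preserving} if $a$ and $b$ lie on one component of the
link, the \emph{component of the mutation}.
\end{definition}

Both pairings of $\{a,b\}$ with $\{c,d\}$ are invariant under $\rho$, so $T$ and
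$\rho T$ connect the endpoints in the same way. Thus $a$ and $b$ then lie on one
component of $D'$ as well.

For elements $h,f$ of a commutative ring, $K(h;f)$ denotes the free module on an
even generator $e_0$ and an odd generator $e_1$, with
\[ \dmf e_0=he_1,\qquad \dmf e_1=fe_0. \]
It is a matrix factorization with potential $\dmf^2=hf$. Tensor products follow the
usual sign rule, and their potentials add. Multiplication by $h$ and by $f$ is
null-homotopic on $K(h;f)$, via $e_1\mapsto e_0$ and $e_0\mapsto e_1$ respectively,
and therefore on any tensor product with this factor. We call the $\Z_2$-grading
\emph{parity}.

We use Rasmussen's form of the Khovanov-Rozansky complex~\cite[Section 2]{ras}.
At a crossing drawn pointing upwards, let $i,j$ be the incoming and $k,l$ the
outgoing edges, each pair read from left to right. The strands run from $i$ to $l$
and from $j$ to $k$. Put
\begin{gather*}
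\ell=x_k+x_l-x_i-x_j,\qquad u=x_k-x_i,\qquad v=x_k-x_j,\\
w=p(x_k)+p(x_l)-p(x_i)-p(x_j).
\end{gather*}
In the polynomial ring $S=\Q[x_i,x_j,x_k,x_l]/(\ell)$ we also have $u=x_j-x_l$ and
$v=x_i-x_l$. There $w$ vanishes if $u=0$ or $v=0$, so $w=uvg$ for a unique $g\in S$.
The two resolutions of the crossing, the oriented smoothing and the singular
crossing, are assigned
\[ \Ko=K(vg;u),\qquad \Kx=K(g;uv). \]
A positive or negative crossing is assigned the two-term complex $C_\pm(u,v,g)$,
with $\Ko$ in homological degree $0$, given by
\begin{align*}
\chi_+&\colon\Kx\to\Ko, & e_0&\mapsto e_0, & e_1&\mapsto ve_1,\\
\chi_-&\colon\Ko\to\Kx, & e_0&\mapsto ve_0, & e_1&\mapsto e_1.
\end{align*}

Now let $D$ be a connected link diagram with at least one crossing. Its
\emph{edge ring} $R(D)$ has a generator $x_e$ for each edge $e$ and a linear
relation $\ell_\gamma=0$ for each crossing $\gamma$. It is a polynomial ring over
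$\Q$. The complex $C(D)$ is the tensor product of the complexes of all crossings,
with scalars extended to $R(D)$. As a module it is the sum of pieces $C(\Gamma)$,
one for each way $\Gamma$ of resolving all crossings. The potentials cancel, so
$\dmf^2=0$. We write
\[ V(D)=H(C(D),\dmf)=\bigoplus_\Gamma H(C(\Gamma),\dmf). \]
This is a complex of $R(D)$-modules, whose differential $d_\chi$ is induced by the
maps $\chi_\pm$.

\begin{definition}\label{reduced}
The \emph{reduced homology} of $D$ at the edge $a$ is
\[ \Hr_p(D,a)=H\bigl(H(C(D)/(x_a),\dmf),d_\chi\bigr). \]
\end{definition}

It depends only on the link and on the component containing
$a$~\cite[Sections 2 and 5]{ras}. The variant of this definition used
in~\cite{jaeger} is treated in Remark~\ref{variant}.

Besides parity and homological degree, there is a $q$-grading when $p$ is a
monomial of degree $n+1$. The variables have $q$-degree $2$, and the generators
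$e_0,e_1$ of $K(h;f)$ have $q$-degrees $0$ and $\deg_q f-n-1$. The target of
$\chi_-$ is shifted by $-2$, and the whole complex by $n-1$ times the writhe.
We denote $q$-shifts by $\{\cdot\}$; they are to be ignored for other $p$.

\section{Behavior of the chain complex under mutation}\label{s-mut}

Let $D=T\cup T'$ and $D'=\rho T\cup T'$ be positive mutants. After Reidemeister II
moves we may assume that the projections of $T$ and $T'$ are each connected. Then
$D$ and $D'$ are connected, and in both of them the points $a,b,c,d$ lie on four
distinct edges, to which we give the same names. Adding up the relations at the
crossings of $T'$ shows that in both edge rings
\[ s:=x_a+x_b=x_c+x_d. \]

\begin{lemma}\label{mutation}
If $p$ is even, there is an isomorphism $C(D)/(s)\cong C(D')/(s)$ that respects both
differentials and all gradings.
\end{lemma}

\begin{proof}
Define $\phi\colon R(D)/(s)\to R(D')/(s)$ by
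\[
\phi(x_e)=\begin{cases}
-x_{\rho e}&\text{if $e$ is an edge of $T$,}\\
x_e&\text{if $e$ is an edge of $T'$.}
\end{cases}
\]
The two rules agree on the four shared edges, since $x_a=-x_b$ and $x_c=-x_d$
modulo $s$. Each crossing relation goes to a crossing relation up to sign, so
$\phi$ is well defined. The same formula defines its inverse.

It remains to compare the tensor factors. Those from $T'$ are unchanged. A crossing
$\gamma$ of $T$ corresponds to a crossing $\rho\gamma$ of the same sign, with left
and right exchanged if $\rho$ turns the disc over. In the local variables at
$\gamma$ and $\rho\gamma$, the map $\phi$ is therefore induced by one of the
automorphisms
\[
(x_i,x_j,x_k,x_l)\mapsto(-x_j,-x_i,-x_l,-x_k)
\quad\text{or}\quad(-x_i,-x_j,-x_k,-x_l)
\]
of $S$. The first fixes $u$ and $v$, and the second negates both. Since $p$ is
even, both fix $w$ and hence $g=w/(uv)$. So $\phi$ takes the factor at $\gamma$ to
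the complex $C_\pm(u,v,g)$ or $C_\pm(-u,-v,g)$ at $\rho\gamma$. These two are
isomorphic: change the sign of $e_1\in\Ko$ for a positive crossing, and of
$e_0\in\Ko$ for a negative one. All grading shifts agree, as they depend only on the
signs of the crossings.
\end{proof}

\section{Khovanov-Rozansky homology of resolutions}\label{s-res}

In this section $D$ is any connected link diagram with at least one crossing.

\begin{theorem}\label{injective}
If $p$ is even and $a,b$ are edges of $D$, possibly equal, then $x_a+x_b$ acts
injectively on $V(D)$.
\end{theorem}

For a single variable and braid diagrams, compare~\cite[Remark 2.5]{jaeger}. We
will derive the theorem from two lemmas on the original, unreduced complex
$U(\Gamma)$ of a resolution, which we now recall from~\cite[Section 1]{kr}.

It is a tensor product over the free polynomial ring on the edge variables. Each
smoothing contributes $K(*;x_k-x_i)\otimes K(*;x_l-x_j)$, and each singular
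crossing contributes $K(*;\ell)\otimes K(*;x_kx_l-x_ix_j)$. The entries $*$ are
polynomials in the four local variables that make the potential equal to $w$. They
are homogeneous for $p=x^{n+1}$, and we extend them linearly in $p$. We have
$x_l-x_j=\ell-u$ and $x_kx_l-x_ix_j=x_k\ell-uv$. So a change of basis of the two odd
generators puts either factor in the form
\begin{equation}\label{local}
K(z;\ell)\otimes K(h;f),\qquad w=z\ell+hf,
\end{equation}
with $f=u$ or $f=uv$ respectively. Modulo $\ell$ we have $h=w/f$, so $K(h;f)$
becomes $\Ko$ or $\Kx$.

The first lemma is a version of Rasmussen's comparison of the two
constructions~\cite[Section 3]{ras}. Superscripts denote parity.

\begin{lemma}\label{sequence}
For any $p$, the elements $p'(x_e)$ all act on $H(C(\Gamma))$ by the same operator
$t$. For each $\varepsilon\in\Z_2$ there is an exact sequence
\[
H^\varepsilon(U(\Gamma))\longrightarrow H^\varepsilon(C(\Gamma))
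\xrightarrow{\ t\ }H^\varepsilon(C(\Gamma))\longrightarrow
H^{\varepsilon+1}(U(\Gamma)).
\]
\end{lemma}

\begin{proof}
Differentiate $w=z\ell+hf$ with respect to each of the four local variables. This
gives $p'(x_e)\equiv z$ modulo $(\ell,h,f)$ for $e=i,j,k,l$. Now $\ell$, $h$ and $f$
act as zero on $H(C(\Gamma))$, and $D$ is connected. Hence all $p'(x_e)$ and all
$z_\gamma$ act by one operator $t$.

In a tensor product with potential $0$, a factor $K(z;\ell)$ with $\ell$ not a zero
divisor can be deleted, if at the same time the ring is divided by $\ell$. This
amounts to dividing by a contractible subcomplex, so it does not change the
homology~\cite[Section 2]{kr}. As $D$ is connected, the only linear relation among
the $\ell_\gamma$ is that their sum is $0$. We can therefore delete all but one of
the factors $K(z_\gamma;\ell_\gamma)$ in~\eqref{local}. The ring becomes $R(D)$, and
\[ H(U(\Gamma))\cong H\bigl(C(\Gamma)\otimes K(z_\gamma;0)\bigr) \]
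for the remaining crossing $\gamma$. The complex on the right has the subcomplex
$C(\Gamma)e_1$ with quotient $C(\Gamma)e_0$, and the connecting homomorphism is
$\pm z_\gamma=\pm t$.
\end{proof}

We need the invariance theorem of Khovanov and Rozansky in the following form. For a
statement that includes parity explicitly, see Wu~\cite[Theorem 1.1]{wu}.

\begin{theorem}[\cite{kr}]\label{invariance}
Let $p=x^{n+1}$ with $n\geq1$. Then $H(U(\Gamma))$ depends only on the planar graph
$\Gamma$, with smoothings drawn as plain arcs. For $m$ disjoint circles it lies in
parity $m$. For any link diagram $E$, the sum of $H(U(\Gamma))$ over its resolutions
carries a parity-preserving differential along the edges of the cube of
resolutions. Its homology, with parity shifted by the number of crossings of $E$, is
a link invariant.
\end{theorem}

Let $\sigma(\Gamma)\in\Z_2$ count the circles obtained by smoothing all singular
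crossings of $\Gamma$. The second lemma also goes back to~\cite{kr}; we include a
quick deduction from invariance.

\begin{lemma}\label{parity}
If $p=x^{n+1}$ with $n\geq1$, then $H^{\sigma(\Gamma)+1}(U(\Gamma))=0$.
\end{lemma}

\begin{proof}
We use induction on the number $N$ of singular crossings, allowing disconnected
graphs. Replace them by over- and undercrossings so as to get a diagram $E$ of an
unlink, say with $m$ components. Smoothing a crossing changes the number of
components by one, so every resolution of $E$ has $\sigma=m+N$. By
Theorem~\ref{invariance}, the unshifted homology of $E$ vanishes in parity
$\sigma+1$. All resolutions of $E$ other than $\Gamma$ have fewer than $N$ singular
crossings, and by induction they contribute nothing in this parity. So the homology
of $E$ in parity $\sigma+1$ is $H^{\sigma+1}(U(\Gamma))$.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{injective})]
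Suppose first that $p$ is not constant, with leading term $\lambda x^{n+1}$. Fix a
resolution $\Gamma$ and put $\sigma=\sigma(\Gamma)$. We claim that
\begin{equation}\label{vanishing}
H^{\sigma+1}(U(\Gamma))=0\quad\text{and}\quad H^{\sigma}(C(\Gamma))=0.
\end{equation}
For $p=x^{n+1}$ the first equation is Lemma~\ref{parity}. By Lemma~\ref{sequence}
it implies that $t$ is surjective on $H^\sigma(C(\Gamma))$. But $t$ raises the
$q$-degree, which is bounded below, so this group is zero. The case
$p=\lambda x^{n+1}$ follows by extending scalars to $\mathbb C$ and rescaling the
variables and generators.

In general, grade both complexes as for the leading term of $p$. Then $\dmf$ is the
differential $d_0$ of that term plus terms of lower $q$-degree. Take a cycle in one
of the parities in~\eqref{vanishing}. Its top homogeneous part is a $d_0$-cycle, and
so equals $d_0y$ for some homogeneous $y$. Subtracting $\dmf y$ lowers the top degree
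of the cycle, and after finitely many such steps we reach $0$. This
proves~\eqref{vanishing}.

By~\eqref{vanishing} and Lemma~\ref{sequence}, $t$ is injective on
$H^{\sigma+1}(C(\Gamma))=H(C(\Gamma))$. Since $p'$ is odd, $x_a+x_b$ divides
$p'(x_a)+p'(x_b)$, which acts as $2t$. Hence $x_a+x_b$ is injective too.

If $p$ is constant, then $g=0$, and $C(D)$ is defined over the subring
$R_0\subset R(D)$ generated by the differences of edge variables. As $R(D)$ is the
polynomial ring $R_0[x_a]$, we get $V(D)=V_0[x_a]$ for an $R_0$-module $V_0$. On this
module $x_a+x_b=2x_a+(x_b-x_a)$ is injective, because it doubles leading
coefficients.
\end{proof}

\section{Proof of the main Theorem}\label{s-proof}

The last ingredient is standard; see~\cite[Lemma 5.16]{ras}.

\begin{lemma}\label{homotopy}
If the edges $a$ and $b$ lie on the same link component, then $x_a$ and $x_b$ are
homotopic as chain maps $V(D)\{2\}\to V(D)$.
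\end{lemma}

\begin{proof}
Both $\chi_+\chi_-$ and $\chi_-\chi_+$ are multiplication by $v$. So $\chi_\mp$ is a
null-homotopy of $v=x_k-x_j=x_i-x_l$ on $C_\pm(u,v,g)$. It is a morphism of matrix
factorizations, so it extends to the tensor product $C(D)$ and descends to $V(D)$.
Add up these homotopies, with signs, along the link from $a$ to $b$.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{main})]
Choose diagrams $D$ and $D'$ of $L$ and $L'$ as in Section~\ref{s-mut}, and let $y$
be either $2x_a$ or $s=x_a+x_b$. Setting all edge variables equal to $1$ shows that
$y\neq0$ in the domain $R(D)$. Therefore
\[
0\longrightarrow C(D)\{2\}\xrightarrow{\ y\ }C(D)\longrightarrow C(D)/(y)
\longrightarrow0
\]
is exact. By Theorem~\ref{injective}, its long exact sequence for $\dmf$ reduces to
a short exact sequence of $d_\chi$-complexes
\begin{equation}\label{ses}
0\longrightarrow V(D)\{2\}\xrightarrow{\ y\ }V(D)\longrightarrow
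H(C(D)/(y),\dmf)\longrightarrow0.
\end{equation}
So $H(C(D)/(y),\dmf)$ is quasi-isomorphic to $\Cone(y\colon V(D)\{2\}\to V(D))$. The
two choices of $y$ are homotopic by Lemma~\ref{homotopy}, and homotopic maps have
isomorphic cones. We conclude that
\[ \Hr_p(D,a)\cong H\bigl(H(C(D)/(s),\dmf),d_\chi\bigr). \]
The same holds for $D'$, and the two right-hand sides are isomorphic by
Lemma~\ref{mutation}. Every step preserves the gradings.
\end{proof}

\begin{remark}\label{variant}
In~\cite{jaeger}, reduced homology is introduced as the homology of the cone of
$x_a$ on $H(C(D)\otimes K(p'(x_a);0),\dmf)$. Read literally, for even $p$ this gives
two copies of $\Hr_p(D,a)$, with shifts that do not depend on $D$. So
Theorem~\ref{main} holds for that definition as well.

Indeed, write $V=V(D)$. For constant $p$, tensoring with $K(0;0)$ simply doubles
$V$, and~\eqref{ses} applies. Otherwise $t=p'(x_a)$ is injective on $V$, so up to a
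shift we are taking the cone of $x_a$ on $V/tV$. Since $x_a$ is also injective, this
cone and the cone of $t$ on $V/x_aV$ are both quasi-isomorphic to the total Koszul
complex of $(t,x_a)$ on $V$. But $t$ acts as zero on $V/x_aV$, because $p'(0)=0$,
and $V/x_aV$ has homology $\Hr_p(D,a)$ by~\eqref{ses}.
\end{remark}

\begin{proof}[Proof (of Corollary~\ref{homfly})]
We argue as in~\cite{jaeger}. The reduced HOMFLY-PT homology $\Hr^{i,j,k}$ of a knot
is finite-dimensional. By~\cite[Theorem 1]{ras}, for all large $n$ the reduced $\sln$
homology is obtained from it by the regrading $(i,j,k)\mapsto(i+nj,(k-j)/2)$. Given
two positive mutant knots, take $n$ odd and so large that this applies to both, and
that the regrading is injective on the union of their supports. A mutation of a knot
preserves components, so Theorem~\ref{main} gives the result.
\end{proof}

\end{document}
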